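\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\begin{document}
\title{Exact shape of the Holstein polaron band in the adiabatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The lowest band of the one-dimensional Holstein model is determined for phonon frequency $\omega$ small compared with the hopping integral $t$. On the energy scale $\omega$, and uniformly in the coupling $g$, the band is proved to approach a parabola cut off at the phonon energy. The flat region at large momentum survives up to $g^8=(15\pi^2/2)\,\omega^5t^3$, where the band begins to narrow. Throughout this crossover the effective mass and all effective hopping integrals are obtained in closed form. The known distortion of the band reverses before the flat region is lost: the next-nearest-neighbor hopping changes sign, and the product of band width and mass reaches its largest possible value.
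\end{abstract}
\maketitle

The band of a single electron in the Holstein model \cite{Holstein} is hardest to describe when the phonons are slow and the electron-phonon (EP) coupling is neither weak nor strong. The ground state is known to change smoothly with the coupling \cite{Lowen}. Stephan \cite{Stephan} followed the whole band with a finite-cluster resummation of strong-coupling perturbation theory (SCPT), which converges well for $\omega\gtrsim t$. He found that at intermediate coupling the band rises quickly near $k=0$ and is almost flat in the outer zone, so that the polaron is lighter than its band width suggests. Accurate numerical and variational methods have since confirmed this flattening \cite{numerics,Romero}, and ground state calculations now reach $\omega=0.01t$ \cite{Alvermann}. Such calculations do not settle how far the flat region survives as $\omega/t\to0$. Variational data have been extrapolated to an onset of band narrowing which joins the self-trapping line at finite coupling \cite{Romero}. Adiabatic theory instead describes the weakly coupled one-dimensional (1D) polaron as a heavy free particle \cite{Holstein,adiabatic,Barisic}.

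In this paper we find the 1D band exactly in the limit $\omega/t\to0$, by proving upper and lower bounds which meet. The result is a parabola cut off at the phonon energy. This form is suggested by the adiabatic picture, developed most fully in Ref.~\cite{Barisic}, but to our knowledge it has not been established for a lattice polaron. The closest rigorous results concern the continuum, where the strongly coupled Fr\"ohlich polaron has such a dispersion \cite{MMS,BS} with the Landau-Pekar mass \cite{Brooks}, and where general bounds hold at any coupling \cite{Polzer}. They do not apply to the present problem, in which momentum is conserved only modulo $2\pi$ and the decisive event is the arrival of the cutoff at the zone boundary.

We consider one electron on an infinite chain, with
\begin{equation}
H=2t-t\sum_x(c^\dagger_{x+1}c_x+{\rm h.c.})+\omega\sum_xa^\dagger_xa_x
-g\sum_xc^\dagger_xc_x(a_x+a^\dagger_x)
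\label{H}
\end{equation}
and $g>0$. Let $E(k)$ be the bottom of the spectrum at total momentum $k$, and put $\Delta(k)=E(k)-E(0)$. The band width is $W=\max_k\Delta(k)$ and the mass is $m^*=1/E''(0)$. We write $\alpha=g/\omega$ and $E_B=g^2/\omega$.

Two approximations serve as points of reference. First order SCPT \cite{LF} gives a cosine band with $W=4te^{-\alpha^2}$ and $m^*=e^{\alpha^2}/2t$. The second order adds a positive next-nearest-neighbor hopping, which flattens the top of the band \cite{Stephan}. For a classical lattice and $E_B\ll t$, on the other hand, the electron density is \cite{Holstein}
\begin{equation}
\rho_z(x)=\frac1\ell\,\sigma\Big(\frac{x-z}{\ell}\Big),\qquad
\sigma(\xi)=\tfrac12\sech^2\xi,\qquad \ell=\frac{2t}{E_B},
\label{soliton}
\end{equation}
with an arbitrary center $z$. Rigid motion of the accompanying distortion defines a mass $M$ \cite{adiabatic}, and with it a dimensionless coupling $\mu$:
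\begin{equation}
M=\frac{E_B^4}{15\,\omega^2t^3},\qquad \mu=M\omega=\frac{g^8}{15\,\omega^5t^3}.
\label{M}
\end{equation}
We use (\ref{M}) only as a definition.

Our result is that the exact band approaches
\begin{equation}
\Delta_0(k)=\min\Big\{\frac{k^2}{2M},\,\omega\Big\},\qquad |k|\le\pi,
\label{D0}
\end{equation}
in the following two senses. If $\omega/t\to0$ with $\mu$ confined to any compact subset of $(0,\infty)$, which we call the crossover limit, then
\begin{equation}
\sup_{0<|k|\le\pi}\left|\frac{\Delta(k)}{\Delta_0(k)}-1\right|\to0,
\qquad\text{and hence}\qquad \frac{m^*}{M}\to1 .
\label{main1}
\end{equation}
Without any restriction on the coupling, for every $k_1>0$,
\begin{equation}
\sup_{g>0}\ \sup_{k_1\le|k|\le\pi}\frac{|\Delta(k)-\Delta_0(k)|}{\omega}\to0
\qquad\text{as }\omega/t\to0 .
\label{main2}
\end{equation}
The derivation starts from some properties valid for all parameters and two preliminary estimates for the crossover limit. These lead to a lower bound on the band, Eq.~(\ref{lower}), and an upper bound, Eq.~(\ref{upper}). We set $t=1$ until the bounds have been combined.

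At total momentum $k$ the Hamiltonian acts on the phonons alone, as
\begin{equation}
H(k)=\epsilon(k-P)+\omega N-V,\qquad
V=\int\frac{dq}{\sqrt{2\pi}}\,g_q(a_q+a_q^\dagger).
\label{fiber}
\end{equation}
Here $\epsilon(p)=2-2\cos p$, $N$ is the phonon number, and $P=\int dq\,q\,a_q^\dagger a_q$. The integrals run over the zone $(-\pi,\pi]$. The operator $P$ is not reduced to the zone, while $p$ will denote the reduced value of the electron momentum $k-P$. The Holstein model has $g_q=g$. For comparison purposes we allow any even function with $g\le g_q\le2g$.

Let $x_s$ be the random walk with $x_0=0$ and $\mathbb E\,e^{ipx_s}=e^{-s\epsilon(p)}$. Wick's theorem gives Feynman's representation \cite{Feynman} of the vacuum amplitude,
\begin{equation}
Z_T(k)=\langle0|e^{-TH(k)}|0\rangle=\mathbb E\big[e^{ikx_T}e^{S}\big],\qquad
S=\int\frac{dq}{2\pi}\,g_q^2\int_{0<s<s'<T}\!\!ds\,ds'\,
e^{-\omega_q(s'-s)}e^{-iq(x_{s'}-x_s)} .
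\label{path}
\end{equation}
For later use we have included a phonon frequency $\omega_q\ge\omega/2$ which may depend on $q$. In the momentum representation $e^{-TH(k)}$ preserves positivity and $e^{-H(k)}|0\rangle$ is strictly positive. States bounded pointwise by a multiple of this vector are dense, and therefore $E(k)=-\lim_{T\to\infty}T^{-1}\ln Z_T(k)$. For $\omega_q=\omega$ the action $S$ is real, so that $E(k)=E(-k)\ge E(0)$.

It is also standard that
\begin{equation}
\Delta(k)\le\omega,
\label{thr}
\end{equation}
and that the spectrum of $H(k)$ below $E(0)+\omega$ is discrete \cite{Frohlich,Lowen}. The argument covers all our $g_q$. One divides the zone into cells of length $d$ and replaces $q$ in $P$ by the center of its cell, which changes $H(k)$ by at most $dN$. Only one mode per cell then interacts, and these modes have a discrete spectrum. Each remaining phonon adds $\omega$ to the energy and shifts $k$. Both statements follow from the min-max principle as $d\to0$. In particular $H(0)$ has an isolated ground state, which is nondegenerate by positivity, and $m^*$ is well defined.

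For the Holstein model we shall use two further properties:
\begin{equation}
\Delta(k)\ \text{does not increase with }g,\qquad\quad
\Delta(jk)\le j^2\Delta(k)\quad(j=1,2,\dots).
\label{gin}
\end{equation}
They are applications of Ginibre's method \cite{Ginibre}, the second in the manner of Ref.~\cite{RSD}, and we derive them only as tools. Take two independent walks $x,x'$ with actions $S,S'$, and put $y^\pm=x\pm x'$. Each jump changes $(y^+,y^-)$ by one of the four vectors $(\pm1,\pm1)$ with equal probability. Given the jump times, $y^+$ and $y^-$ are thus independent and identically distributed. Since
\[
\cos qx+\cos qx'=2\cos\frac{qy^+}2\cos\frac{qy^-}2,\qquad
\cos qx-\cos qx'=-2\sin\frac{qy^+}2\sin\frac{qy^-}2,
\]
an expansion of the exponential shows that the symmetric form ${\cal B}(u,w)=\mathbb E[u(y^+)w(y^-)e^{S+S'}]$ is positive semidefinite on real functions of the path. Now
\[
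g^2\frac{\partial}{\partial g^2}\frac{Z_T(k)}{Z_T(0)}
=\frac{\mathbb E\big[(\cos kx_T-\cos kx'_T)(S-S')e^{S+S'}\big]}{2Z_T(0)^2}
\]
is a positive superposition of terms ${\cal B}(u,u)$, which proves the first property. Next, $S+S'$ is even in $y^+$ and $y^-$ separately, so that $Z_T(a+b)Z_T(a-b)={\cal B}(\cos ay_T,\cos by_T)$. The Schwarz inequality for ${\cal B}$ gives, as $T\to\infty$,
\[
\Delta(k'+k)+\Delta(k'-k)\le2\Delta(k')+2\Delta(k).
\]
The second differences of the sequence $\Delta(jk)$ are therefore at most $2\Delta(k)$, and summing twice proves the second property.

We now specialize to the crossover limit. There $\ell\to\infty$ and
\begin{equation}
g^2=\frac{2\omega}{\ell},\qquad M=\frac{16}{15\,\omega^2\ell^4},\qquad
\omega\asymp\frac1M\asymp\ell^{-4},\qquad g\asymp\ell^{-5/2},
\label{scales}
\end{equation}
where $\asymp$ means that the ratio is bounded above and below. All estimates will be uniform in $k$ and in the allowed values of $\mu$. The letters $C$ and $c$ denote positive constants independent of $\ell$.

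The first preliminary estimate shows that the electron is rarely fast. Put $\Lambda=(64/\ell)^2$ and $A=\epsilon(p)+\omega N+\Lambda$, and let $V_-$ be the annihilation part of $V$. We apply the Schwarz inequality to the $q$ integral in $V_-\psi$, with weight $\epsilon(p)+\Lambda$. Using $\int dp\,[2\pi(\epsilon+\Lambda)]^{-1}\le1/(2\sqrt\Lambda)$, we obtain
\begin{equation}
\|V_-\psi\|^2\le\frac{2g^2}{\sqrt\Lambda}\,\langle\psi,N(\epsilon+\Lambda)\psi\rangle
\le\frac1{64}\|A\psi\|^2 .
\label{Vminus}
\end{equation}
Also $\|V_-^\dagger\psi\|\le\|V_-\psi\|+2g\|\psi\|$, and $g/\Lambda\to0$. For large $\ell$ this gives $\|V\psi\|\le\frac12\|A\psi\|$, and so
\begin{equation}
H(k)+\Lambda>0,\qquad \|A\psi\|\le2\|(H(k)+\Lambda)\psi\| .
\label{apriori}
\end{equation}
The vacuum as a trial state shows that $E(0)\le0$. Hence every normalized state in the spectral subspace $H(k)\le E(0)+2\omega$ satisfies
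\begin{equation}
\|A\psi\|\le C\ell^{-2}.
\label{low}
\end{equation}

The second estimate relates $E(0)$ to the static problem. For a normalized electron wave function $\phi\ge0$, with $\rho=\phi^2$ and $\hat\rho(q)=\sum_xe^{-iqx}\rho(x)$, let
\[
{\cal E}[\phi]=\|\nabla\phi\|^2-\frac1\omega\int\frac{dq}{2\pi}\,g_q^2|\hat\rho(q)|^2 ,
\]
where $\nabla$ is the lattice difference. This is the energy of $\phi$ in the optimal coherent phonon state. We claim that
\begin{equation}
\inf{\cal E}-C\ell^{-8/3}\le E(0)\le\inf{\cal E}.
\label{LT}
\end{equation}
The upper bound is variational. For the lower bound we follow Lieb and Thomas \cite{LT}. A smooth partition of unity confines the electron to intervals of $L$ sites, at a cost $C/L^2$. In one interval it couples to at most $L$ phonon modes, and the energy of the others may be dropped. We write $a^\dagger a=aa^\dagger-1$ for the coupled modes and represent the Hamiltonian as an integral over coherent states. This bounds it below by $\inf{\cal E}-\omega L$. The choice $L\simeq\omega^{-1/3}$ gives (\ref{LT}).

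Since $\max\rho\le\|\nabla\phi\|$, any $\phi$ of negative energy has $\|\nabla\phi\|\le8/\ell$. It follows that $\|\nabla\rho\|^2\le C\ell^{-3}$, and so for every $K>0$
\begin{equation}
\int_{|q|>K/\ell}dq\,|\hat\rho(q)|^2\le\frac{C}{\ell K^2}.
\label{tail}
\end{equation}
Let ${\cal E}_0=\|\nabla\phi\|^2-(2/\ell)\sum_x\rho(x)^2$ be the functional for $g_q=g$, and let $u(\xi)$ interpolate linearly between the values $\sqrt\ell\,\phi(x)$ at $\xi=x/\ell$. For $\phi$ of negative energy,
\[
\int u^2\,d\xi=1+o(1),\qquad \ell^2{\cal E}_0[\phi]=\int(u'^2-2u^4)\,d\xi+o(1).
\]
It is known that the last integral has minimum $-1/3$ at unit norm, and that every nonnegative minimizing sequence converges in $H^1$, after translations, to $\sqrt\sigma$ \cite{CL}. Sampling $\sqrt\sigma$ on the lattice shows that $\ell^2\inf{\cal E}_0\to-1/3$. Moreover, whenever $\ell^2{\cal E}_0[\phi]\to-1/3$ there are centers $z$ for which
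\begin{equation}
\sum_x|\rho-\rho_z|\to0,\qquad \ell\sum_x(\rho-\rho_z)^2\to0 .
\label{stab}
\end{equation}

We can now derive the lower bound,
\begin{equation}
\Delta(k)\ge\Delta_0(k)-o(\omega).
\label{lower}
\end{equation}
The idea is that the momentum must be carried either by a short-wavelength phonon, which costs $\omega$, or by the motion of the whole cloud. Take $0<k\le\pi$ and put $v=k/M$. Since $v/\omega=k/\mu$ is bounded, we may fix $Q\in(0,1]$, independently of $\ell$ and $k$, such that $vQ\le\omega/2$. Subscripts $<$ and $>$ will refer to phonons with $|q|\le Q$ and $|q|>Q$. Let $\psi$ be a normalized state in the spectral subspace $H(k)\le E(k)+\omega/\ell$, and let $\theta$ project onto $|p|>Q/2$. By (\ref{thr}) and (\ref{low}),
\begin{equation}
\|\theta\psi\|\le C\ell^{-2},\qquad
\|N^{1/2}\theta\psi\|^2\le\frac C\omega\|A\psi\|^2\le C,\qquad
\langle|p|\rangle\le\frac C\ell .
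\label{fast}
\end{equation}

The coupling $V_>$ cannot connect two states which both have $|p|\le Q/2$. Therefore
\[
|\langle V_>\rangle|\le4g\|\theta\psi\|\,\langle N_>+1\rangle^{1/2}
\le C\omega\ell^{-1/2}\langle N_>+1\rangle .
\]
The rest of the Hamiltonian, $\epsilon(p)+\omega N_<-V_<+\omega N_>$, conserves $N_>$. At fixed momenta of the short-wavelength phonons its first three terms form a compression of $H(k-P_>)$, and so are at least $E(0)$. If $\psi_0$ is the component of $\psi$ with $N_>=0$, we find
\begin{equation}
\langle\psi,H(k)\psi\rangle\ge\langle\psi_0,H(k)\psi_0\rangle
+(E(0)+\omega)\|\psi-\psi_0\|^2-o(\omega).
\label{split}
\end{equation}

To deal with umklapp processes we write $P=k+2\pi j-p$ with integer $j$, and split $\psi_0=\psi_++\psi_-$ according to $j\ge0$ or $j<0$. The coupling $V_<$ changes $j$ only if $|p|\ge\pi-Q$ both before and after it acts. By (\ref{fast}) the matrix element between $\psi_+$ and $\psi_-$ is at most
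\[
2g\|\theta\psi\|\,\|N^{1/2}\theta\psi\|\le C\ell^{-9/2}=o(\omega).
\]
On $\psi_\pm$ we have $P=P_<$ and $\pm P\ge k-|p|$. As $v\langle|p|\rangle=o(\omega)$, this yields
\begin{equation}
\langle\psi_0,H(k)\psi_0\rangle\ge
\sum_\pm\langle\psi_\pm,(H(k)\mp vP_<)\psi_\pm\rangle+vk\|\psi_0\|^2-o(\omega).
\label{mult}
\end{equation}
The velocity thus enters as a Lagrange multiplier, as it does in continuum treatments \cite{MS}.

The operator $H(k)\mp vP_<$ describes phonons of frequency $\omega_q=\omega\mp b_q$, where $b_q=vq$ for $|q|\le Q$ and $b_q=0$ otherwise. Its action (\ref{path}) is complex, with real part
\[
{\rm Re}\,S=\frac{g^2}2\int\frac{dq}{2\pi}\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,
D_q(\nu)\left|\int_0^Tds\,e^{i\nu s+iqx_s}\right|^2 .
\]
Here $D_q$ is the Fourier transform of $e^{-\omega|s|}\cosh b_qs$, and it obeys
\[
D_q(\nu)=\frac{2\omega(\omega^2+\nu^2-b_q^2)}{(\omega^2+\nu^2-b_q^2)^2+4b_q^2\nu^2}
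\le\frac{1}{1-b_q^2/\omega^2}\;\frac{2\omega}{\omega^2+\nu^2}.
\]
The last factor is the propagator of an ordinary phonon. Taking absolute values in (\ref{path}) therefore compares the moving polaron with a polaron at rest whose coupling is enhanced:
\begin{equation}
H(k)\mp vP_<\ge\tilde E,\qquad \tilde g_q=g\,(1-b_q^2/\omega^2)^{-1/2},
\label{dia}
\end{equation}
where $\tilde E$ is the ground state energy of the model $\tilde H(0)$ with frequency $\omega$ and coupling $\tilde g_q$. Note that $g\le\tilde g_q\le2g/\sqrt3$.

It remains to compare $\tilde E$ with $E(0)$. Let $\tilde\psi$ be the normalized ground state of $\tilde H(0)$. Commuting $a_q$ through the eigenvalue equation gives
\[
a_q\tilde\psi=\frac{\tilde g_q}{\sqrt{2\pi}}\,R_q\tilde\psi,\qquad
R_q=(\tilde H(-q)-\tilde E+\omega)^{-1},\qquad 0<R_q\le1/\omega .
\]
Put $\chi(q)=\langle\tilde\psi,R_q\tilde\psi\rangle$. If $\tilde\psi$ is used as a trial state for any other coupling $g'_q$, the ground state energy $E'$ of that model is seen to satisfy
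\begin{equation}
E'\le\tilde E-2\int\frac{dq}{2\pi}\,(g'_q-\tilde g_q)\,\tilde g_q\,\chi(q).
\label{HF}
\end{equation}
For $g'_q=g$, with $\xi=\ell q$ and (\ref{scales}), this becomes
\begin{equation}
E(0)-\tilde E\le\frac{15}{8}Mv^2\int_{|\xi|\le Q\ell}\frac{d\xi}{2\pi}\,
\xi^2\Big(1+\frac{C\xi^2}{\ell^2}\Big)\,\omega\chi(\xi/\ell).
\label{shift}
\end{equation}
We need to know $\chi$ both at large and at bounded $\xi$.

For large $\xi$ we split $\tilde\psi=\psi_1+\psi_2$, where $\psi_2$ is the part in which the electron momentum exceeds $|q|/2$ in modulus. By (\ref{low}), $\|\psi_2\|\le C(\ell q)^{-2}$. When $\psi_1$ is regarded as a state of total momentum $-q$, its electron momentum is at least $|q|/2$ in modulus, so that $A\ge cq^2$ on it. With $B=\tilde H(-q)+\Lambda$, Eq.~(\ref{apriori}) then gives $\|B^{-1}\psi_1\|\le2\|A^{-1}\psi_1\|\le C/q^2$. Treating the spectral ranges $B>2\Lambda$ and $B\le2\Lambda$ separately, and using $\tilde E\le0$, we have
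\[
R_q\le2B^{-1}+\frac{4\Lambda^2}{\omega}B^{-2}.
\]
We use this bound on $\psi_1$ and $R_q\le1/\omega$ on $\psi_2$. Since $\omega\asymp\Lambda^2\asymp\ell^{-4}$, the result is
\begin{equation}
\omega\chi(q)\le C\frac{\omega}{q^2}+\frac{C}{(\ell q)^4}\le\frac{C}{\xi^4}.
\label{chi1}
\end{equation}

For bounded $\xi$ we take an even continuous function $f\ge0$ of compact support, and choose $g'_q=\tilde g_q[1+\zeta f(\ell q)]$ with small $\zeta>0$. Since $\tilde g_q/g\to1$ at bounded $\xi$, Eq.~(\ref{tail}) shows that an approximate minimizer of the static functional for $g'_q$ has
\[
\ell^2{\cal E}[\phi]=\ell^2{\cal E}_0[\phi]
-4\zeta\int\frac{d\xi}{2\pi}\,f(\xi)\,|\hat\rho(\xi/\ell)|^2+O(\zeta^2)+o(1).
\]
Its value of $\ell^2{\cal E}_0$ is thus within $O(\zeta)+o(1)$ of $-1/3$. By (\ref{stab}), $|\hat\rho(\xi/\ell)|$ approaches $|\hat\sigma(\xi)|$ on the support of $f$ when $\ell\to\infty$ and then $\zeta\to0$. Together with (\ref{LT}) and $\tilde E\le\inf{\cal E}_0$, this gives
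\[
\limsup_{\ell\to\infty}\ell^2(\tilde E-E')\le4\zeta\int\frac{d\xi}{2\pi}\,f\,|\hat\sigma|^2+o(\zeta).
\]
We insert this in (\ref{HF}), divide by $4\zeta$ and let $\zeta\to0$, to obtain
\begin{equation}
\limsup_{\ell\to\infty}\int\frac{d\xi}{2\pi}\,f(\xi)\,\omega\chi(\xi/\ell)
\le\int\frac{d\xi}{2\pi}\,f(\xi)\,|\hat\sigma(\xi)|^2 .
\label{chi2}
\end{equation}

By (\ref{chi1}) the region $|\xi|>K$ contributes at most $C/K$ to the integral in (\ref{shift}). The rest is controlled by (\ref{chi2}), so the integral is at most $\int\sigma'^2d\xi+o(1)=4/15+o(1)$. Hence
\[
\tilde E\ge E(0)-\tfrac12Mv^2-o(\omega).
\]
Since $vk-\frac12Mv^2=k^2/2M$, Eqs.~(\ref{split}), (\ref{mult}) and (\ref{dia}) now prove (\ref{lower}).

We turn to the upper bound,
\begin{equation}
\Delta(k)\le(1+o(1))\,\frac{k^2}{2M}.
\label{upper}
\end{equation}
Here the exact ground state will be set in motion by a phase factor. As in Refs.~\cite{BS,Brooks}, the phase depends on a center estimated from the positions of the phonons. In the present case a single explicit equation for this center gives the exact mass.

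We use configurations $(x,n)$, where $x$ is the position of the electron and $n_y$ is the number of phonons on site $y$. A state of momentum $k$ is a function which is multiplied by $e^{ik}$ under a common translation, and sums over configurations are taken modulo translations. The Hamiltonian connects configurations through two kinds of bond $b$. A hop joins $(x,n)$ to $(x+1,n)$ and has amplitude $w_b=1$. An emission joins $(x,n)$ to the configuration with one more phonon at $x$, and has $w_b=g\sqrt{n_x+1}$. The matrix elements are $-w_b$, so the normalized ground state $\Psi$ is positive. Averages with weight $\Psi^2$ are denoted by $\langle\cdots\rangle$. Let $c_b$ be the product of $w_b$ and the values of $\Psi$ at the two ends of $b$. For any bounded function $f$ of momentum $k$, the eigenvalue equation gives
\begin{equation}
\langle f\Psi,(H-E(0))f\Psi\rangle=\sum_bc_b\,|\nabla_bf|^2,
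\label{gsr}
\end{equation}
where $\nabla_b$ is the difference across the bond. If a real function $Y(x,n)$ increases by one under translation, the choice $f=e^{ikY}$ shows that
\begin{equation}
\Delta(k)\le k^2\sum_bc_b(\nabla_bY)^2 .
\label{var}
\end{equation}

Before choosing $Y$ we show that $\Psi$ is concentrated on clouds of the classical shape. Applying $2|ff'|\le|f|^2+|f'|^2$ on each emission bond gives
\begin{equation}
H\ge H_d-g,\qquad H_d=\epsilon(p)+\omega N-2g\sqrt{n_x},
\label{Hd}
\end{equation}
and $g=o(\ell^{-2})$. The operator $H_d$ leaves $n$ unchanged. At zero total momentum it vanishes on the vacuum. For fixed $n\ne0$ its expectation value in a normalized electron state $\phi\ge0$ is
\begin{equation}
{\cal E}_0[\phi]+\omega\sum_y\big(\sqrt{n_y}-\alpha\rho(y)\big)^2 .
\label{square}
\end{equation}
The classical cloud is thus $\bar n_z=\alpha^2\rho_z^2$, and to leading order it contains $N_0=\alpha^2/3\ell=2/(3\omega\ell^2)\asymp\ell^2$ phonons. We measure the distance from it by
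\begin{equation}
F(x,n)=\frac1{N_0}\inf_z\Big[\sum_y|n_y-\bar n_z(y)|+\frac{|x-z|}{\ell}\Big].
\label{F}
\end{equation}
This function changes by at most $1/N_0$ in an emission and by at most $1/(\ell N_0)$ in a hop.

For each $\eta>0$ there is a $c_\eta>0$ such that, for large $\ell$, states of zero momentum supported in $F\ge\eta$ have energy at least $E(0)+c_\eta\ell^{-2}$. To see this, recall that $\ell^2E(0)\to-1/3$. If the statement failed, (\ref{Hd}) would provide a sequence of $n\neq0$ and $\phi\ge0$, with $\phi$ supported in $F(\cdot,n)\ge\eta$, along which $\ell^2$ times (\ref{square}) tends to $-1/3$. Then (\ref{stab}) holds for some $z$, and the last term of (\ref{square}) is $o(\omega N_0)$. Together these give $\sum_y(\sqrt{n_y}-\alpha\rho_z(y))^2=o(N_0)$, and therefore $\sum_y|n_y-\bar n_z(y)|=o(N_0)$. The support of $\phi$ must then lie in $|x-z|\ge\eta\ell N_0/2\gg\ell$, which contradicts (\ref{stab}).

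Let ${\cal P}(\eta)$ be the probability that $F\ge\eta$ in the ground state. In (\ref{gsr}) we take for $f$ the function of $F$ which rises linearly from $0$ at $F=2\eta$ to $1$ at $F=3\eta$, and is constant elsewhere. The left side is at least $c_\eta\ell^{-2}{\cal P}(3\eta)$. Both ends of any bond which contributes on the right have $\eta<F<4\eta$, and hence $N\le CN_0$. On such a bond $w_b|\nabla_bf|^2\le C\ell^{-11/2}$. Each configuration belongs to at most four bonds, so that ${\cal P}(3\eta)\le C\ell^{-7/2}{\cal P}(\eta)$, with $C$ depending on $\eta$. A finite number of iterations gives
\begin{equation}
{\cal P}(\eta)=O(\ell^{-r})\qquad\text{for every }\eta>0\text{ and every }r .
\label{agmon}
\end{equation}

We now define $Y(x,n)$ as the zero of
\begin{equation}
\Phi(Y)=\sum_yn_y\tanh\frac{y-Y}{\ell}+\frac{x-Y}{\ell^2}.
\label{Y}
\end{equation}
The hyperbolic tangent is proportional to the logarithmic derivative of the classical cloud. The second term ensures that $\Phi'\le-\ell^{-2}$, so the zero is unique in every configuration and $|\nabla_bY|\le\ell^2$ on every bond. The sum of $c_b$ over bonds which start in $F\ge\eta$ is at most ${\cal P}(\eta)^{1/2}(1+\|V_-\Psi\|)$. By (\ref{Vminus}), (\ref{low}) and (\ref{agmon}), these bonds contribute $o(1/M)$ to the sum in (\ref{var}).

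Consider next a bond which starts in $F<\eta$. We take $\eta$ small, and $\ell$ so large that terms of order $o(1)$ are absorbed in $O(\eta)$; the constants $C$ below do not depend on $\eta$. There is a $z$ for which the bracket in (\ref{F}) is less than $2\eta N_0$ at both ends of the bond. Replacing $n$ by $\bar n_z$ and sums by integrals, we find at either end, for $|Y-z|\le\ell$,
\begin{align*}
\frac{\Phi(Y)}{N_0}&=\frac34\int d\xi\,\sech^4\xi\,\tanh\Big(\xi+\frac{z-Y}\ell\Big)+O(\eta),\\
-\frac{\ell\,\Phi'(Y)}{N_0}&=\frac45+O\Big(\eta+\frac{|Y-z|}{\ell}\Big).
\end{align*}
Both zeros therefore lie within $C\eta\ell$ of $z$. The same is true of the zero $X(n)$ of the first term of (\ref{Y}), which does not depend on $x$.

A hop changes $\Phi$ by $\ell^{-2}$, and so changes $Y$ by $O(\ell^{-3})$. All such hops together contribute $O(\ell^{-6})=o(1/M)$. An emission adds $\tanh[(x-Y)/\ell]$ to $\Phi$, and the mean value theorem gives
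\[
(\nabla_bY)^2\le\Big(\frac{5\ell}{4N_0}\Big)^2\,[h_n(x)+C\eta],\qquad
h_n(y)=\tanh^2\frac{y-X(n)}{\ell},
\]
where $n$ may be taken at either end of the bond. We bound the product of the two values of $\Psi$ in $c_b$ by the mean of their squares, and note that $\langle g\sqrt{n_x}\rangle\le\|V_-\Psi\|\le C\omega N_0$. It follows that
\begin{equation}
\sum_bc_b(\nabla_bY)^2\le\Big(\frac{5\ell}{4N_0}\Big)^2
\Big[\big\langle g\sqrt{n_x}\,h_n(x)\,1_{\cal G}(n)\big\rangle+C\eta\,\omega N_0\Big]+o(1/M).
\label{almost}
\end{equation}
Here $1_{\cal G}$ is the indicator of those $n$ for which $\sum_y|n_y-\bar n_z(y)|<2\eta N_0$ for some $z$.

To evaluate the average, let $\rho^{(n)}$ be the conditional density of the electron at given $n\ne0$. By (\ref{Hd}) and (\ref{LT}), the expectation value of $H_d$ in $\Psi$ is at most $\inf{\cal E}_0+g$. Equation (\ref{square}) then shows that the mean of $\sum_y(\sqrt{n_y}-\alpha\rho^{(n)}(y))^2$ over $n\neq0$ is $o(N_0)$. Also $\langle N\rangle\le CN_0$ by (\ref{low}). The Schwarz inequality therefore allows us to replace $g\rho^{(n)}(y)\sqrt{n_y}$ by $\omega n_y$ in the average, with an error $o(\omega N_0)$. For $n\in{\cal G}$,
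\[
\sum_yn_yh_n(y)=N_0\Big[\frac34\int d\xi\,\sech^4\xi\,\tanh^2\xi+O(\eta)\Big]
=N_0\Big[\frac15+O(\eta)\Big].
\]
The right side of (\ref{almost}) is consequently at most
\[
(1+C\eta)\,\frac{5\omega\ell^2}{16N_0}=(1+C\eta)\,\frac{15}{32}\,\omega^2\ell^4=\frac{1+C\eta}{2M}.
\]
Since $\eta$ is arbitrary, (\ref{var}) proves (\ref{upper}).

The bounds are now easily combined. Equations (\ref{thr}) and (\ref{upper}) give $\Delta\le(1+o(1))\Delta_0$ at all $k$. Fix $k_0\in(0,\pi]$ with $k_0^2\le2\mu$ for all allowed $\mu$. For $|k|\ge k_0/2$ we have $\Delta_0\ge c\,\omega$, and (\ref{lower}) gives the reverse inequality. For smaller $k\ne0$ we choose an integer $j$ with $k_0/2\le j|k|\le k_0$, and (\ref{gin}) gives
\[
\Delta(k)\ge\frac{\Delta(jk)}{j^2}\ge(1-o(1))\,\frac{k^2}{2M}.
\]
This proves (\ref{main1}).

For (\ref{main2}) we apply (\ref{main1}) on the interval $\mu_1\le\mu\le\mu_2$, where $\mu_1=k_1^2/2$ and $\mu_2$ is large. Outside this interval we use the fact that $\Delta(k)$ does not increase with $g$. If $\mu<\mu_1$ and $|k|\ge k_1$, then $\Delta_0=\omega$ and $(1-o(1))\,\omega\le\Delta\le\omega$. If $\mu>\mu_2$, both $\Delta$ and $\Delta_0$ lie between $0$ and $(1+o(1))\pi^2\omega/2\mu_2$. Letting $\mu_2\to\infty$ completes the proof.

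We now restore $t$ and consider what these results say about the band. Its flat part begins at $k_c=\sqrt{2\mu}$, and so is pushed outward as the fourth power of $g$. Its width satisfies, uniformly in the coupling,
\begin{equation}
\frac W\omega=\min\Big\{1,\frac{\pi^2}{2\mu}\Big\}+o(1).
\label{W}
\end{equation}
The flat part is lost, and narrowing begins, when $k_c=\pi$. This happens at
\begin{equation}
g_N=\Big(\frac{15\pi^2}{2}\Big)^{1/8}\omega^{5/8}t^{3/8}\simeq1.71\,\omega^{5/8}t^{3/8},
\qquad\text{or}\qquad
\frac{E_B}{2t}\simeq1.47\Big(\frac\omega t\Big)^{1/4}.
\label{gN}
\end{equation}
The persistence of the flat band noticed in Ref.~\cite{Stephan} is thereby made quantitative. At $g_N$ the cloud already contains of order $(t/\omega)^{1/2}$ phonons, and $\alpha^2$ is of order $(t/\omega)^{3/4}$. The mass enhancement is nevertheless only $2tm^*\simeq\pi^2t/\omega$, compared with $e^{\alpha^2}$ in first order SCPT.

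Equation (\ref{gN}) also shows that narrowing starts at a vanishing value of $E_B/t$. The onset in Ref.~\cite{Romero} was defined through the curvature at the zone boundary, which we have not determined. If it is defined through the width itself, it cannot join the self-trapping line at finite $E_B/t$, since (\ref{W}) gives $W/\omega\to0$ at every such coupling.

The effective hopping integrals are defined by $E(k)={\rm const}-2\sum_{j\ge1}t_j\cos jk$. They are the quantities which the finite-cluster method constructs numerically. Taking Fourier coefficients in (\ref{main1}), we find in the crossover limit at fixed $\mu$ and $j$
\begin{equation}
\frac{t_j}{\omega}\to
\begin{cases}
\dfrac{2\,(\sin jk_c-jk_c\cos jk_c)}{\pi j^3k_c^2},& k_c\le\pi,\\[3mm]
\dfrac{2\,(-1)^{j+1}}{j^2k_c^2},& k_c\ge\pi .
\end{cases}
\label{tj}
\end{equation}
These decay only as $j^{-2}$, so no effective Hamiltonian of fixed range becomes exact. The next-nearest-neighbor term is positive at small $k_c$, as it is in second order SCPT. It changes sign at the first positive root of $\tan2k_c=2k_c$, which is $k_c\simeq2.25$ or $\mu\simeq2.52$. Beyond $g_N$ the ratio $t_2/t_1$ tends to $-1/4$.

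The same reversal appears in the relation between width and mass. A cosine band has $Wm^*=2$, and the flattened bands of Ref.~\cite{Stephan} have smaller values. In the crossover limit
\begin{equation}
Wm^*=\min\{\mu,\pi^2/2\}+o(1).
\label{Wm}
\end{equation}
For $\mu>2$ the polaron is therefore heavier than its band width would suggest, and flattening in this sense is not a general property of the model. The value $\pi^2/2$ is extreme. Indeed, (\ref{gin}) gives $\Delta(k)\le j^2\Delta(k/j)\to k^2/2m^*$, so that $Wm^*\le\pi^2/2$ for all $g$, $\omega$ and $t$. Equation (\ref{Wm}) shows that this constant cannot be improved.

In summary, the lowest band of the 1D Holstein model has been shown to approach $\min\{k^2/2M,\omega\}$ in the adiabatic limit. The single parameter $g^8/(\omega^5t^3)$ governs the retreat of the flat region, the reversal of the band distortion and the onset of narrowing. Relative accuracy, including Holstein's formula for the mass, has been proved in the crossover limit. At much stronger coupling (\ref{main2}) says only that $W\ll\omega$, and does not describe the return to a cosine band through lattice pinning. We have not estimated the rate of convergence or treated higher dimensions, so the results complement the numerical bands available for $\omega\approx t$.

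\begin{thebibliography}{99}
\bibitem{Holstein} T. Holstein, Ann. Phys. (N.Y.) {\bf 8}, 325 (1959); {\bf 8}, 343 (1959).
\bibitem{Lowen} H. L\"owen, Phys. Rev. B {\bf 37}, 8661 (1988); B. Gerlach and H. L\"owen, Rev. Mod. Phys. {\bf 63}, 63 (1991).
\bibitem{Stephan} W. Stephan, {\it A new perspective on the Holstein polaron problem}, arXiv:cond-mat/9606082.
\bibitem{numerics} G. Wellein and H. Fehske, Phys. Rev. B {\bf 56}, 4513 (1997); J. Bon\v{c}a, S. A. Trugman, and I. Batisti\'c, Phys. Rev. B {\bf 60}, 1633 (1999); M. Berciu, Phys. Rev. Lett. {\bf 97}, 036402 (2006). For recent variational work see C. M. Walsh, I. Boettcher, and F. Marsiglio, arXiv:2603.07290, and S. N. Klimin {\it et al.}, arXiv:2603.09609.
\bibitem{Romero} A. H. Romero, D. W. Brown, and K. Lindenberg, Phys. Rev. B {\bf 59}, 13728 (1999); arXiv:cond-mat/9809025.
\bibitem{Alvermann} A. Alvermann, H. Fehske, and S. A. Trugman, Phys. Rev. B {\bf 81}, 165113 (2010); arXiv:1001.2482.
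\bibitem{adiabatic} H.-B. Sch\"uttler and T. Holstein, Ann. Phys. (N.Y.) {\bf 166}, 93 (1986); V. V. Kabanov and O. Yu. Mashtakov, Phys. Rev. B {\bf 47}, 6060 (1993).
\bibitem{Barisic} O. S. Bari\v{s}i\'c and S. Bari\v{s}i\'c, Eur. Phys. J. B {\bf 64}, 1 (2008); arXiv:0802.1154.
\bibitem{MMS} D. Mitrouskas, K. My\'sliwy, and R. Seiringer, Forum Math. Sigma {\bf 11}, e49 (2023).
\bibitem{BS} M. Brooks and R. Seiringer, arXiv:2211.03353.
\bibitem{Brooks} M. Brooks, arXiv:2409.08835.
\bibitem{Polzer} S. Polzer, arXiv:2206.14425; arXiv:2607.05286.
\bibitem{LF} I. G. Lang and Yu. A. Firsov, Sov. Phys. JETP {\bf 16}, 1301 (1963).
\bibitem{Feynman} R. P. Feynman, Phys. Rev. {\bf 97}, 660 (1955).
\bibitem{Frohlich} J. Fr\"ohlich, Fortschr. Phys. {\bf 22}, 159 (1974); H. Spohn, J. Phys. A {\bf 21}, 1199 (1988).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. {\bf 31}, 749 (2017).
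\bibitem{LT} E. H. Lieb and L. E. Thomas, Commun. Math. Phys. {\bf 183}, 511 (1997).
\bibitem{CL} T. Cazenave and P.-L. Lions, Commun. Math. Phys. {\bf 85}, 549 (1982). The minimizer is identified by integrating the one-dimensional Euler-Lagrange equation.
\bibitem{MS} See, for example, K. My\'sliwy and R. Seiringer, arXiv:2106.09328.
\end{thebibliography}
\end{document}
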